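\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\tm}{t_{\mathrm{M}}}

\title[Intervals of length one]{A simple proof that intervals of length one have monic integer transfinite diameter $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hare and Smyth proved that the monic integer transfinite diameter $\tm(I)$ equals $\tfrac12$ whenever $1\le |I|\le 1.008848$. Their proof rests on ten computer-generated polynomials, of degrees ranging from $2400$ to more than $10^{11}$. We prove their theorem, with slightly better constants, using seven polynomials of degree at most $24$. The verification is given in full and can be repeated on a pocket calculator.

The new ingredient is that two integer polynomials with coprime leading coefficients bound $\tm(I)$ just as one monic polynomial does. This also proves the Farey Interval Conjecture of Borwein, Pinner and Pritsker.
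\end{abstract}

\maketitle

\section{Introduction and Results}

In this paper we return to a theorem of Hare and Smyth \cite{HS} on how small a monic integer polynomial can be on a real interval. For a bounded interval $I$, which we may take to be closed, and a nonconstant polynomial $P$, put
\[ \|P\|_I^*:=\sup_{x\in I}|P(x)|^{1/\deg P}. \]
The {\em monic integer transfinite diameter} $\tm(I)$, introduced by Borwein, Pinner and Pritsker \cite{BPP}, is the infimum of $\|P\|_I^*$ over the nonconstant monic $P\in\mathbb Z[x]$.

Our main purpose is to give a simple proof of the following.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] If $1\le |I|\le 1.009$, then $\tm(I)=\tfrac12$.
\item[(b)] If $0\le b<1$, then some interval of length $b$ has $\tm(I)<\tfrac12$.
\item[(c)] If $b\ge 1.061$, then some interval of length $b$ has $\tm(I)>\tfrac12$.
\end{enumerate}
\end{thm}

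This contains \cite[Theorem 1.1]{HS}, where the two constants are $1.008848$ and $1.064961507$. It is proved in Section \ref{sec:main}.

The difficulty lies in the upper bound in (a). The only earlier proof we know is that of Hare and Smyth. Up to symmetry, they place $I$ inside one of ten intervals, and for each of these they exhibit a monic $P$ with normalized supremum exactly $\tfrac12$. Such a $P$ is heavily constrained: it must have a critical point at $\tfrac12$, and each of its factors must have resultant $\pm1$ with $2x-1$. Their polynomials \cite[Table 2]{HS} were found by lattice reduction and linear programming. They have factors of degree up to $8$ and total degrees from $2400$ to more than $10^{11}$, and their suprema are checked by machine.

We keep the idea of covering by finitely many intervals, but we no longer ask for monic polynomials. The next result, proved in a few lines in Section \ref{sec:coprime}, makes this possible.

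\begin{prop}\label{prop:coprime}
If $U,V\in\mathbb Z[x]$ are nonconstant and have coprime leading coefficients, then for every bounded interval $I$
\[ \tm(I)\le\max\left(\|U\|_I^*,\|V\|_I^*\right). \]
\end{prop}

Factors such as $2x-1$, $3x^2-1$ and $7x^3-7x^2+1$, which serve in \cite{HS} as obstructions to making $\tm(I)$ small, can now be used to bound it from above. As a result, seven polynomials of degree at most $24$ suffice. All their zeros are real, which makes their suprema easy to bound. This is done in Section \ref{sec:seven}.

Proposition \ref{prop:coprime} has a second consequence, which is not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:farey}
Let $b_1,b_2,c_1,c_2$ be integers with $b_2c_1-b_1c_2=1$ and $c_1,c_2\ge2$. Then
\[ \tm\left(\left[\tfrac{b_1}{c_1},\tfrac{b_2}{c_2}\right]\right)=\frac1{\min(c_1,c_2)}. \]
\end{thm}

This is the Farey Interval Conjecture \cite[Conjecture 5.1]{BPP}, in the form given in \cite[Section 2]{HS}. It was checked in \cite{BPP} for denominators below $22$, proved in \cite{HS} for some infinite families, and studied further by Hilmar \cite{Hilmar}. We prove it in Section \ref{sec:farey}.

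\section{Coprime leading coefficients: Proof of Proposition \ref{prop:coprime}}\label{sec:coprime}

Reducing coefficients one at a time is an old device for constructing monic integer polynomials; see Fekete and Szeg\H o \cite{FS} and \cite[Section 3]{BPP}. We have not found the following use of it in the literature.

\begin{proof}[Proof of Proposition \ref{prop:coprime}]
Let $m=\max(\|U\|_I^*,\|V\|_I^*)$. After replacing $U$ and $V$ by $\pm U^{\deg V}$ and $\pm V^{\deg U}$, and interchanging them if necessary, we may assume that they have the same degree $d$ and coprime leading coefficients $a$ and $b$ with $1\le a\le b$.

Fix $k\ge1$. Since $\gcd(a^k,b^k)=1$, there are integers $u_0,\dots,u_k$ with
\begin{equation}\label{eq:one}
\sum_{j=0}^k u_j\,a^jb^{k-j}=1.
\end{equation}
The sum is unchanged if $(u_{j-1},u_j)$ is replaced by $(u_{j-1}+qa,\,u_j-qb)$ with $q\in\mathbb Z$. Doing this for $j=k,k-1,\dots,1$ in turn, we arrange that $0\le u_j<b$ for all $j\ge1$. Dividing \eqref{eq:one} by $b^k$ then gives $|u_0|\le 1+k(b-1)\le kb$.

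By \eqref{eq:one}, the integer polynomial
\[ P=\sum_{j=0}^k u_j\,U^jV^{k-j} \]
is monic of degree $kd$. On $I$ it satisfies $|P|\le 2kb\,m^{kd}$. Hence $\tm(I)\le(2kb)^{1/(kd)}m$, and we let $k\to\infty$.
\end{proof}

\section{Upper bounds for seven polynomials}\label{sec:seven}

Put
\[ C(x)=7x^3-7x^2+1,\qquad D(x)=x^4-7x^3+5x^2+x-1, \]
and define polynomials $R_i$ and intervals $J_i$ by Table \ref{tab:polys}. The factors $C$, $D$, $3x^2-1$ and $x^2+x-1$ are taken from \cite[Tables 1 and 2]{HS}. In particular, $R_3$ uses three of the four factors of the polynomial $P_3$ given there.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|l|}
\hline
$i$ & Polynomial $R_i(x)$ & Lead & Interval $J_i$\\
\hline
1 & $x^6(3x^2-1)$ & 3 & $[-1.2,\,1.2]$\\
2 & $x^{10}(4x^2-1)^2D(x)$ & 16 & $[-1.01,\,1.155]$\\
3 & $x^{14}(x^2+x-1)D(x)$ & 1 & $[-0.863,\,1.26]$\\
4 & $x^{17}(3x-2)C(x)^2$ & 147 & $[-0.76,\,1.352]$\\
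5 & $x^6(2x-1)(2x^2-1)(4x^2-x-1)$ & 16 & $[-0.8,\,1.43]$\\
6 & $x^{14}(x-1)^7C(x)$ & 7 & $[-2/3,\,2.1]$\\
7 & $x^{11}(x-1)^7(2x-1)(5x^2-2x-1)$ & 10 & $[-0.59,\,2.1]$\\
\hline
\end{tabular}
\medskip
\caption{The seven polynomials and their leading coefficients. The intervals $J_i$ are ranges for $z=2x$, and their endpoints are exact.}
\label{tab:polys}
\end{table}

\begin{prop}\label{prop:seven}
For $i=1,\dots,7$ we have $|R_i(x)|^{1/\deg R_i}\le\tfrac12$ whenever $2x\in J_i$.
\end{prop}

The proof uses the standard fact that $\log|f|$ is concave between the zeros of a polynomial $f$ with only real zeros. In the following form, it lets us test just one point between each pair of consecutive zeros.

\begin{lem}\label{lem:concave}
Let $f$ be a nonconstant real polynomial with only real zeros. Suppose that $c$ is real with $f(c)\ne0$, and put $s=f'(c)/f(c)$.
\begin{enumerate}
\item[(a)] If $s>0$, then $|f|\le|f(c)|$ between $c$ and the nearest zero on its left. If $s<0$, the same holds on its right.
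\item[(b)] Suppose that $c$ lies between consecutive zeros $r<r'$, and that $w\ge r'-r$. If
\begin{equation}\label{eq:test}
|f(c)|+(ws/4)^2\le1,
\end{equation}
then $|f|\le1$ on $[r,r']$.
\end{enumerate}
\end{lem}

\begin{proof}
Away from the zeros $\rho$ of $f$, the function $g=\log|f|$ has $g'=f'/f$ and $g''(z)=-\sum_\rho(z-\rho)^{-2}<0$. This gives (a).

On $(r,r')$, the terms $\rho=r$ and $\rho=r'$ alone give $g''\le-8/w^2$. So for $c+h\in(r,r')$, Taylor's theorem yields
\[ g(c+h)\le g(c)+sh-4h^2/w^2\le g(c)+\eta,\qquad \eta=(ws/4)^2. \]
By \eqref{eq:test}, $|f(c+h)|\le(1-\eta)e^{\eta}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seven}]
Put $f_i(z)=2^{\deg R_i}R_i(z/2)$. We must show that $|f_i|\le1$ on $J_i$.

We first treat $i=1$ and $i=6$. The function $\phi_n(v)=v^n(n+1-nv)$ increases from $0$ to $1$ on $[0,1]$ and decreases for $v\ge1$. We have
\[ f_1(z)=-\phi_3(z^2),\qquad f_6(z)=-\phi_7\bigl(z^2(2-z)\bigr). \]
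As $\phi_3(1.44)=-0.955\ldots$, the case $i=1$ follows. For $-\tfrac23\le z\le2$, the number $v=z^2(2-z)$ lies in $[0,\tfrac{32}{27}]$, and $\phi_7(\tfrac{32}{27})=-2^{38}/3^{24}=-0.973\ldots$. For $2\le z\le2.1$ we have $|v|<\tfrac12$, so that $|\phi_7(v)|<12/2^7$. This settles $i=6$.

The other five polynomials are
\begin{align*}
f_2(z)&=16z^{10}(z^2-1)^2(z^4-14z^3+20z^2+8z-16),\\
f_3(z)&=z^{14}(z^2+2z-4)(z^4-14z^3+20z^2+8z-16),\\
f_4(z)&=z^{17}(3z-4)(7z^3-14z^2+8)^2,\\
f_5(z)&=8z^6(z-1)(z^2-2)(2z^2-z-2),\\
f_7(z)&=2z^{11}(z-2)^7(z-1)(5z^2-4z-4).
\end{align*}
All their zeros are real. Indeed the quadratic factors have positive discriminant, while sign changes locate the zeros of the cubic at $-0.656$, $1.182$, $1.474$ and those of the quartic at $-0.837$, $1.129$, $1.374$, $12.334$, to three decimal places.

The zeros of $f_i$ cut $J_i$ into two end pieces and three or four gaps between consecutive zeros. Table \ref{tab:ends} shows that $|f_i|<1$ at both endpoints of $J_i$, with $s<0$ at the left one and $s>0$ at the right one. By Lemma \ref{lem:concave}(a), $|f_i|<1$ on the end pieces. Table \ref{tab:gaps} lists every gap, together with a point $c$ in it at which \eqref{eq:test} holds. By Lemma \ref{lem:concave}(b), $|f_i|\le1$ on the gaps.
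\end{proof}

\begin{table}[ht]
\begin{tabular}{|c|l|c|r||l|c|r|}
\hline
$i$ & Left end $c$ & $|f_i(c)|\le$ & $s$ & Right end $c$ & $|f_i(c)|\le$ & $s$\\
\hline
2 & $-1.01$ & 0.085 & $-218$ & 1.155 & 0.973 & 56\\
3 & $-0.863$ & 0.978 & $-55$ & 1.26 & 0.950 & 52\\
4 & $-0.76$ & 0.591 & $-44$ & 1.352 & 0.802 & 63\\
5 & $-0.8$ & 0.411 & $-59$ & 1.43 & 0.872 & 77\\
7 & $-0.59$ & 0.754 & $-120$ & 2.1 & 0.008 & 78\\
\hline
\end{tabular}
\medskip
\caption{The endpoints of $J_i$. Here $s=f_i'(c)/f_i(c)$ is given to the nearest integer; only its sign is used.}
\label{tab:ends}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|l|c|r|c|c|c|}
\hline
$i$ & Gap & $w$ & $c$ & $|s|\le$ & $|f_i(c)|\le$ & $(ws/4)^2\le$\\
\hline
2 & $[-1,\,-0.837]$ & 0.17 & $-0.92$ & 0.09 & 0.851 & 0.001\\
  & $[-0.837,\,0]$ & 0.84 & $-0.72$ & 0.44 & 0.820 & 0.009\\
  & $[0,\,1]$ & 1 & $0.79$ & 0.12 & 0.795 & 0.001\\
  & $[1,\,1.129]$ & 0.13 & $1.09$ & 3.31 & 0.318 & 0.012\\
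\hline
3 & $[-0.837,\,0]$ & 0.84 & $-0.78$ & 1.48 & 0.468 & 0.097\\
  & $[0,\,1.129]$ & 1.13 & $1$ & 0 & 1 & 0\\
  & $[1.129,\,1.236]$ & 0.11 & $1.19$ & 1.52 & 0.595 & 0.002\\
\hline
4 & $[-0.656,\,0]$ & 0.66 & $-0.59$ & 1.12 & 0.003 & 0.035\\
  & $[0,\,1.182]$ & 1.19 & $1$ & 0 & 1 & 0\\
  & $[1.182,\,1.333]$ & 0.16 & $1.29$ & 1.23 & 0.723 & 0.003\\
\hline
5 & $[-0.781,\,0]$ & 0.79 & $-0.67$ & 0.18 & 0.811 & 0.002\\
  & $[0,\,1]$ & 1 & $0.80$ & 0.13 & 0.868 & 0.002\\
  & $[1,\,1.281]$ & 0.29 & $1.16$ & 0.12 & 0.957 & 0.001\\
  & $[1.281,\,1.414]$ & 0.14 & $1.36$ & 2.20 & 0.930 & 0.006\\
\hline
7 & $[-0.580,\,0]$ & 0.58 & $-0.54$ & 0.84 & 0.914 & 0.015\\
  & $[0,\,1]$ & 1 & $0.83$ & 0.28 & 0.510 & 0.005\\
  & $[1,\,1.380]$ & 0.38 & $1.20$ & 0.42 & 0.998 & 0.002\\
  & $[1.380,\,2]$ & 0.63 & $1.55$ & 0.30 & 0.925 & 0.003\\
\hline
\end{tabular}
\medskip
\caption{The gaps between zeros of $f_i$ in $J_i$. The zeros are shown to three decimal places, $w$ is an upper bound for the length of the gap, and $c$ is exact. In every row the last two entries have sum at most $1$.}
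\label{tab:gaps}
\end{table}

The values of $f_i(c)$ and $s$ are rational numbers, obtained directly from the factorizations. For example, the closest case apart from the two exact equalities at $c=1$ is $i=7$, $c=\tfrac65$, where
\begin{align*}
|f_7(c)|&=2\left(\tfrac65\right)^{11}\left(\tfrac45\right)^7\cdot\tfrac15\cdot\tfrac85=0.9972\ldots,\\
s&=\frac{11}{c}+\frac7{c-2}+\frac1{c-1}+\frac{10c-4}{5c^2-4c-4}=\frac5{12}.
\end{align*}

\section{Intervals of length 1: Proof of Theorem \ref{thm:main}}\label{sec:main}

We recall an observation from \cite[Section 2]{BPP}. Let $p/q$ be in lowest terms with $q\ge2$, and let $P\in\mathbb Z[x]$ be monic of degree $n$. Then $q^nP(p/q)$ is an integer congruent to $p^n$ modulo $q$, so it is nonzero. Therefore
\begin{equation}\label{eq:lower}
\tm(I)\ge 1/q\qquad\text{if } p/q\in I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) A closed interval of length at least $1$ contains half an odd integer, so $\tm(I)\ge\tfrac12$ by \eqref{eq:lower}.

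For the upper bound, note that $\tm(I)$ does not decrease when $I$ is enlarged, and is invariant under the maps $x\mapsto\pm x+n$ with $n\in\mathbb Z$. We may thus assume that $I$ has length $1.009$ and midpoint in $[0,\tfrac12]$. Then
\[ \{2x:x\in I\}=[u,\,u+2.018],\qquad -1.009\le u\le-0.009. \]
Comparison with Table \ref{tab:polys} gives five cases.
\[
\begin{array}{|l|c|c|}
\hline
\text{Range of }u & [u,u+2.018]\text{ lies in} & \text{Leading coefficients}\\
\hline
{[-1.009,\,-0.863]} & J_1\cap J_2 & 3,\ 16\\
{[-0.863,\,-0.76]} & J_3 & 1\\
{[-0.76,\,-0.666]} & J_4\cap J_5 & 147,\ 16\\
{[-0.666,\,-0.59]} & J_5\cap J_6 & 16,\ 7\\
{[-0.59,\,-0.009]} & J_6\cap J_7 & 7,\ 10\\
\hline
\end{array}
\]
In each case the corresponding polynomials have $\|R_i\|_I^*\le\tfrac12$, by Proposition \ref{prop:seven}. In the second case $R_3$ is monic. In the other four the two leading coefficients are coprime, and Proposition \ref{prop:coprime} applies. Hence $\tm(I)\le\tfrac12$.

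(b) Take $I=[-b/2,b/2]$ and $P(x)=x$.

(c) Like Hare and Smyth, we take a resultant with $C$. To avoid computing its zeros accurately, we also use Chebyshev's inequality, as Hilmar \cite{Hilmar} did for linear obstructions. In the form we need \cite[Section 5.1]{BE}, it says that a real polynomial $p$ of degree $n$ satisfies
\[ |p(y)|\le\left(|y|+\sqrt{y^2-1}\right)^n\max_{[-1,1]}|p|\qquad(y\in\mathbb R,\ |y|\ge1). \]

It suffices to treat $I=[-0.324,\,0.737]$, which has length $1.061$. The signs of $C$ at $-0.328$, $0$, $\tfrac23$, $0.737$ are $-,+,-,+$. So $C$ has two zeros $\beta_2,\beta_3$ in $I$, and a third zero $\beta_1$ in $(-0.328,0)$. An affine map of $I$ onto $[-1,1]$ takes $\beta_1$ to a point $y$ with $|y|<1.008$, and $1.008+\sqrt{1.008^2-1}<1.14$. Hence every monic $P\in\mathbb Z[x]$ of degree $n\ge1$ has $|P(\beta_1)|\le(1.14\,\|P\|_I^*)^n$.

Now $C$ is irreducible, by Eisenstein's criterion applied to its reciprocal polynomial, and it does not divide $P$, by Gauss's lemma. Their resultant is therefore a nonzero integer, so
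\[ 1\le 7^n\,|P(\beta_1)P(\beta_2)P(\beta_3)|\le 7.98^n\left(\|P\|_I^*\right)^{3n}. \]
Thus $\tm(I)\ge7.98^{-1/3}>\tfrac12$.
\end{proof}

\section{Farey intervals and the proof of Theorem \ref{thm:farey}}\label{sec:farey}

\begin{proof}[Proof of Theorem \ref{thm:farey}]
The lower bound is \eqref{eq:lower}, applied at both endpoints. On the interval, $U=c_1x-b_1$ runs from $0$ to $1/c_2$, and $V=c_2x-b_2$ runs from $-1/c_1$ to $0$. Since $\gcd(c_1,c_2)=1$, Proposition \ref{prop:coprime} gives the upper bound.
\end{proof}

\section{A Final Comment}

Proposition \ref{prop:coprime} supplies monic polynomials that meet the required bound only in the limit. This is all that the definition of $\tm(I)$ asks for, but it does not show that the infimum is attained. For intervals of length between $1$ and $1.008848$, that additional fact follows from the computations in \cite{HS}. For general Farey intervals, Theorem \ref{thm:farey} does not decide it.

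\end{document}
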